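# Adaptive Distance Estimation in Linear Space for Every $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We preprocess $n$ points in $\mathbb R^d$ so that all $n$ of their $\ell_p$ distances to an adaptively chosen query can be estimated within a factor $1\pm\varepsilon$. For every fixed $0<p<\infty$ we obtain space $(1+o(1))nd$, preprocessing time $\tilde O(nd)$ and query time $\tilde O(d+n/\varepsilon^2)$. For $p\le2$ this improves all three bounds of Cherapanamjeri and Nelson. For $p>2$ it removes a factor $d^{1-2/p}$ from the best previous cost per distance, even for non-adaptive queries. The method extends to symmetric norms.

## 1. Introduction

### 1.1 The problem

We are given $x_1,\dots,x_n\in\mathbb R^d$, with $n\ge2$. A query is a point $q\in\mathbb R^d$ together with a set $S\subseteq[n]$. A correct answer lists numbers $\tilde d_i$ with
$$(1-\varepsilon)\|q-x_i\|\le\tilde d_i\le(1+\varepsilon)\|q-x_i\|\qquad\text{for all }i\in S .$$
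The case $S=[n]$ is the distance estimation problem of Cherapanamjeri and Nelson [CN20].

Call a data structure **$\delta$-robust** if the following two conditions hold.

* With probability at least $1-\delta$, preprocessing produces a *good* state. Queries do not change the state.
* In a good state, *every* query is answered correctly with probability at least $1-\delta$ over fresh coins.

An adversary may therefore make any number of queries, choosing each one after seeing the whole memory and all earlier coins. This is the guarantee of [CN20, CN22].

As in those papers, a word holds one real number, and arithmetic, elementary functions and drawing a random real cost one step. We never pack several values into one word. Throughout, $\varepsilon,\delta\in(0,1)$ and
$$L=\lceil\log_2(4n/\delta)\rceil,\qquad\bar p=\max(p,1).$$
The notation $\tilde O$ hides powers of $\log(nd/(\varepsilon\delta))$. Constants and these powers may depend on $p$.

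### 1.2 Best previous results

The table lists the best bounds known to me, for $S=[n]$.

| Source | Range | Space | Preprocessing | Query |
|---|---|---|---|---|
| [CN20] | $0<p\le2$ | $\tilde O(\varepsilon^{-2}(n+d)d)$ | $\tilde O(\varepsilon^{-2}nd^2)$ | $\tilde O(\varepsilon^{-2}(n+d))$ |
| [CN22] | $p=2$ | $\tilde O(\varepsilon^{-2}nd)$ | $\tilde O(\varepsilon^{-2}nd)$ | $\tilde O(\varepsilon^{-2}(n+d))$ |
| [DSWZ22], non-adaptive | $p>2$ | $\tilde O(nd)\,\varepsilon^{-O(1)}$ | $\tilde O(nd)\,\varepsilon^{-O(1)}$ | $\tilde O(d+nd^{1-2/p})\,\varepsilon^{-O(1)}$ |
| **Theorem 1** | $0<p<\infty$ | $(1+o(1))nd$ | $\tilde O(nd)$ | $\tilde O(d+\varepsilon^{-2}n)$ |

Fast matrix multiplication speeds up the preprocessing in [CN20], and that paper asks whether nearly linear preprocessing is possible. This was answered for $p=2$ in [CN22].

Deng, Song, Weinstein and Zhang [DSWZ22] treat every symmetric norm $N$. Their query time is $\tilde O(d+|S|\operatorname{mmc}(N)^2)\,\varepsilon^{-O(1)}$, where mmc is defined in Section 6.3. For $\ell_p$ their factor $d^{1-2/p}$ matches the lower bound for sketches [BJKS04].

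In a different model, where the adversary sees only answers and makes $Q\le d$ queries, space $\tilde O(\varepsilon^{-2}n\sqrt Q)$ is possible for $p=2$ [CSW+23]. In our model a good state determines the data set [CN20, Appendix C], so the information in all $nd$ coordinates must be kept.

### 1.3 New results

**Theorem 1 (main).** Fix $0<p<\infty$. For every $1\le s\le nd$ there is a $\delta$-robust data structure for $\ell_p$ with the following worst-case bounds.

* It stores the unmodified input and an index of $O(nd/s)$ words.
* Preprocessing takes time $O(ndL\log n)$.
* A query takes time $O\big(dL+|S|\,s\,\varepsilon^{-2}L^2\log^{\bar p+1}n\big)$.

The structure does not depend on $\varepsilon$, which may be supplied with each query.

Taking $s=\log_2(2nd)$ gives the last row of the table. This answers the preprocessing question of [CN20] for every finite $p$. No bound depends on the aspect ratio of the data.

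**Corollary 2 (updates).** Starting from the empty set, $U$ adaptively chosen insertions and deletions can be supported in amortized time $\tilde O(d)$ each. The space is linear in the size of the current data set, and the query time is $\tilde O(d+\varepsilon^{-2}|S|)$. With probability at least $1-\delta$, all states are good. Here $\tilde O$ also hides powers of $\log U$.

For $p\le2$ the index can be much smaller, and the logarithmic factors can be sharpened.

**Theorem 3.** Fix $0<p\le2$, and let $\varepsilon$ be given in advance. There is a $\delta$-robust data structure that stores the input and $O(n\min\{d,\varepsilon^{-2}L\})$ further words. Its preprocessing time is $O(nd\min\{d,\varepsilon^{-2}L\})$ and its query time is $O\big((d+\varepsilon^{-2}|S|)L\big)$.

For comparison, the sharpened Euclidean query time in [CN20] is $O(\varepsilon^{-2}(d+n)L)$.

A norm $N$ on $\mathbb R^d$ is *symmetric* if it is invariant under permutations and sign changes of the coordinates. We pad shorter vectors with zeros, and write $u^{\oplus m}$ for the concatenation of $m$ copies of $u$. Define
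$$\kappa_N(A)=\min\big\{m\ge1:\ N(u^{\oplus m})\ge A\,N(u)\text{ for all }u\in\mathbb R^{\lfloor d/m\rfloor}\big\}\le d+1 .$$
This is a finite-dimensional form of the classical upper Boyd index.

**Theorem 4.** Let $N$ be a symmetric norm that can be evaluated in time $\tilde O(k)$ on a vector given as $k$ (value, multiplicity) pairs. There is a $\delta$-robust data structure for $N$ with space and preprocessing time $\tilde O(nd)$ and query time
$$\tilde O\big(d+|S|\,\varepsilon^{-1}\kappa_N(A)\big),\qquad\text{where }A=O(\varepsilon^{-1}\log n\log 2d).$$
The query algorithm is assumed to know $\kappa_N(A)$.

Suppose that $N(u^{\oplus m})\ge c\,m^{1/r}N(u)$ always holds, for some constants $c>0$ and $r<\infty$. This covers every symmetric norm with bounded cotype-$r$ constant. The cost per distance is then $\tilde O(\varepsilon^{-1-r})$.

For every $N$, Theorem 4 is at least as good as the non-adaptive bound of [DSWZ22], up to powers of $1/\varepsilon$ and logarithms (Section 6.3). Section 7 gives a conditional lower bound in terms of $\kappa_N$, which in particular excludes $p=\infty$.

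### 1.4 Method and credit

We never sketch the query. Instead we write $q-x_i$ as a sum of three vectors along a path $q\to x_c\to x_h\to x_i$. The *pivot* $x_c$ changes only $O(L)$ times during a query. The other two steps belong to a precomputed set of $\tilde O(n)$ edges through *hubs* $x_h$. The path is short, so sampling coordinates from its three steps gives a low-variance estimate of $\|q-x_i\|$. Preprocessing only has to succeed for pairs of data points, which is why adaptivity does no harm.

Several ingredients are known.

* Recentering a query at a nearby data point appears in [IW18] and in terminal embeddings [NN19].
* Importance sampling of coordinates is used for inner products in [CHW12], and on differences of data points in [HNS+25].
* Centering at the coordinatewise median and applying a rescaled Mazur map is due to [KNT21]. Median centering is combined with exponential random variables in [BBM+24].
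* Random hierarchical partitions go back to [Bar96], and short two-step paths exist in every metric [TZ05]. The recent fast spanner constructions [KPP26, APSZ26] have higher dependence on $d$ or $n$ than we can afford, and they depend on the aspect ratio. Section 3 therefore gives a direct construction.

We use two standard tools. An *alias table* for $k$ weights takes $O(k)$ time and space to build and gives a sample in $O(1)$ time [Vos91]. If $\operatorname{Var}Y\le V\alpha^2$ for a known $V\ge1$, then a *median of means* of $O(VL)$ samples is within $\alpha$ of $\mathbb EY$ with probability at least $1-\delta/(2n)$.

## 2. Few pivots suffice

**Lemma 5.** Let $D_i\ge0$, for $i\in S$, be unknown numbers, and let $0<\eta\le1/10$. Suppose two operations are available.

1. In time $t_0$, make a given $c\in S$ the pivot and compute $D_c$ exactly.
2. In time $t_1$, given $i\in S$ and using fresh coins, return $\hat D$ such that, with probability at least $1-\delta/(2n)$,
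$$|\hat D-D_i|\le\eta\,(D_i+D_c),\tag{1}$$
where $c$ is the current pivot.

Then in worst-case time $O(Lt_0+|S|t_1)$ we can estimate every $D_i$ within a factor $1\pm4\eta$, with overall success probability at least $1-\delta$.

*Proof.* Process $S$ in uniformly random order. Make the first index the pivot and output its exact value. For each later index $i$, obtain $\hat D$ and proceed as follows.

* If $\hat D\ge D_c/2$, output $\hat D$.
* Otherwise make $i$ the pivot and output $D_i$.

Abort if more than $3L$ pivots are needed. The time bound is immediate.

With probability at least $1-\delta/2$, every estimate satisfies (1). Assume this. In the first case $1.1D_i\ge0.4D_c$, so $D_c\le3D_i$ and the error is at most $4\eta D_i$. In the second case $0.9D_i<0.6D_c$, so $D_i<\frac23D_c$.

It remains to count pivots. Let $\mu$ be the smallest $D_i$ among the indices processed so far. The two cases show by induction that $\mu\le D_c\le3\mu$ at all times. Since $3(2/3)^3<1$, the pivot changes at most twice while $\mu$ stays the same. So there are at most $3Z$ pivots, where $Z$ is the number of left-to-right minima in the random order, with ties broken by index.

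The events that position $k$ is such a minimum are independent and have probabilities $1/k$. Hence
$$\mathbb E\,2^Z=\prod_{k\le|S|}(1+1/k)=|S|+1\le2n .$$
By Markov's inequality, $\Pr[Z>L]\le2n\,2^{-L}\le\delta/2$. ∎

## 3. Hubs in nearly linear time

The next lemma is standard coordinated sampling; see [KT02, MJ18].

**Lemma 6.** Let $E_1,\dots,E_m$ be independent exponential variables of rate 1. For nonzero $a\in\mathbb R^m_{\ge0}$, let $\operatorname{lab}(a)=\arg\min_kE_k/a_k$. Then
$$\Pr[\operatorname{lab}(a)\ne\operatorname{lab}(b)]\le\frac{\|a-b\|_1}{\max(\|a\|_1,\|b\|_1)} .$$

*Proof.* Put $\alpha_k=\min(a_k,b_k)$ and $\beta_k=\max(a_k,b_k)$. For $\alpha_k>0$, consider the event that $E_k/\alpha_k<E_{k'}/\beta_{k'}$ for all $k'\ne k$. It forces both labels to equal $k$, and its probability is
$$\frac{\alpha_k}{\alpha_k+\sum_{k'\neq k}\beta_{k'}}\ge\frac{\alpha_k}{\|\beta\|_1}.$$
These events are disjoint. So the labels differ with probability at most $1-\|\alpha\|_1/\|\beta\|_1=\|a-b\|_1/\|\beta\|_1$. ∎

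Let $\rho:\mathbb R^d\to[0,\infty)$ be such that $\rho(x-y)$ is a metric. For $\Lambda\ge1$, a **$\Lambda$-weighting** for $\rho$ is a map $F:\mathbb R^d\to\mathbb R^d$ such that, for all $u,v$ and $j$:

* **(W1)** if $F(v)_j\ne0$, then $F(v)_j\,v_j>0$;
* **(W2)** $\|F(v)\|_1\ge\rho(v)$;
* **(W3)** $\|F(u)-F(v)\|_1\le\Lambda\,\rho(u-v)$.

**Lemma 7.** Suppose $\rho$ and a $\Lambda$-weighting for it can be evaluated in time $\tau\ge d$. Put $K=16\Lambda\log_2n$. In time $O(n\tau L\log n)$ we can build a list of $O(nL\log n)$ index pairs, called edges, and a table of $O(nL\log n)$ words, with the following properties.

Given $a,b\in[n]$, the table returns in time $O(L\log n)$ an index $h$ and pointers to the edges $(a,h)$ and $(b,h)$. With probability at least $1-\delta$, simultaneously for all $a,b$,
$$\rho(x_a-x_h)+\rho(x_b-x_h)\le K\rho(x_a-x_b).\tag{2}$$

*Proof.* **One tree.** The nodes are nonempty subsets of $[n]$, and the root is $[n]$. Process a node $P$ as follows.

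1. Compute a coordinatewise median $z$ of the points $x_i$, $i\in P$. In each coordinate, at most $|P|/2$ of these points lie strictly above $z$, and at most $|P|/2$ lie strictly below.
2. Let the hub $h(P)\in P$ minimize $\rho(x_i-z)$. For each $i\in P$, record the edge $(i,h(P))$ and its length $\rho(x_i-x_{h(P)})$.
3. For each $i\in P$ with $x_i\ne z$, form the vector in $\mathbb R^{2d}_{\ge0}$ consisting of the positive and negative parts of $F(x_i-z)$. It is nonzero by (W2). Label these vectors as in Lemma 6, using one fresh set of $2d$ exponentials.
4. The children of $P$ are the nonempty label classes. Indices with $x_i=z$ enter no child.

A label names a coordinate $j$ and a sign. By (W1), all points with that label lie strictly on the same side of $z_j$. Hence every child has size at most $|P|/2$, and the tree has at most $1+\log_2n\le2\log_2n$ levels. Using linear-time selection, node $P$ costs $O(|P|\tau)$ time. The nodes on one level are disjoint, so the tree costs $O(n\tau\log n)$ time and has $O(n\log n)$ recorded edges.

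**Expected path length.** Fix $a,b$, and let $P^*$ be the deepest node containing both. For a node $P$ containing both, with median $z$, put
$$u=x_a-z,\qquad v=x_b-z,\qquad r_P=\max(\rho(u),\rho(v)).$$
Condition on the construction before the exponentials of $P$ are drawn. This fixes $r_P$. We claim that
$$r_P\cdot\Pr[P^*=P]\le\Lambda\,\rho(x_a-x_b).$$
If $u=0$ or $v=0$, then $r_P=\rho(x_a-x_b)$ and the claim is trivial. Otherwise $P^*=P$ exactly when the two labels differ. Splitting vectors into positive and negative parts preserves $\ell_1$ norms and distances. So Lemma 6, (W2) and (W3) bound this probability by $\Lambda\rho(u-v)/r_P$, which proves the claim.

At most one node on each level contains both indices. Summing the claim over levels gives
$$\mathbb E\,r_{P^*}\le2\Lambda\log_2n\cdot\rho(x_a-x_b).$$
By the choice of hub, $\rho(x_i-x_{h(P)})\le2\rho(x_i-z)$ for all $i\in P$. Thus for $h=h(P^*)$ the left side of (2) is at most $4r_{P^*}$. By Markov's inequality, (2) holds with probability at least $1/2$.

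**Amplification.** Build $2L$ independent trees. For each index and each tree, store the list of nodes containing that index, with pointers to the corresponding edges. Discard the medians and the exponentials.

Given $a,b$, find $P^*$ in every tree by comparing the two lists, and return the hub that gives the shortest path. The probability that (2) fails for some pair is at most $n^22^{-2L}\le\delta$. ∎

Call the state *good* if (2) holds for all pairs. For a query $q$, a pivot $c$ and an index $i$, let $h$ be the hub returned for $(c,i)$, and put
$$v^1=q-x_c,\qquad v^2=x_c-x_h,\qquad v^3=x_h-x_i,\qquad v=v^1+v^2+v^3=q-x_i .$$
In a good state, (2) and the triangle inequality give, **for every $q\in\mathbb R^d$**,
$$\rho(v^1)+\rho(v^2)+\rho(v^3)\le2K\big(\rho(q-x_c)+\rho(q-x_i)\big).\tag{3}$$

## 4. Proof of the main theorem

Put $D(v)=\sum_j|v_j|^p$ and $\rho(v)=D(v)^{1/\bar p}$. Then $\rho(x-y)$ is a metric for every $p>0$.

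**Lemma 8.** This $\rho$ has a $2\bar p$-weighting computable in time $O(d)$.

*Proof.* For $p\le1$, take $F(v)_j=\operatorname{sgn}(v_j)|v_j|^p$. Conditions (W1) and (W2) are clear. We also have $|F(u)_j-F(v)_j|\le2|u_j-v_j|^p$. When the signs agree, this follows from subadditivity of $t^p$. Otherwise it follows from $|u_j|,|v_j|\le|u_j-v_j|$. Summing over $j$ gives (W3).

For $p>1$, take the rescaled Mazur map
$$F(v)_j=\operatorname{sgn}(v_j)\,|v_j|^p/\|v\|_p^{p-1},\qquad F(0)=0 .$$
Condition (W1) is clear, and $\|F(v)\|_1=\|v\|_p$. At $v\ne0$, the derivative of $F_j$ in direction $y$ is
$$p\,\frac{|v_j|^{p-1}y_j}{\|v\|_p^{p-1}}-(p-1)\,\frac{\operatorname{sgn}(v_j)|v_j|^p}{\|v\|_p^p}\,\partial_y\|v\|_p .$$
By Hölder's inequality and the bound $|\partial_y\|v\|_p|\le\|y\|_p$, this vector has $\ell_1$ norm at most $(2p-1)\|y\|_p$. Since $F$ is continuous at $0$, integrating along the segment from $u$ to $v$ gives (W3). ∎

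### Proof of Theorem 1

Let $B=\lceil sL\log_2n\rceil$. If $d\le B$, keep no index and compute the requested distances exactly. This is within the stated query time. From now on assume $d>B$.

**The index.** Apply Lemma 7 with the weighting of Lemma 8, so that $K=O(\log n)$. Split $[d]$ into $\lceil d/B\rceil$ blocks of at most $B$ coordinates. For each edge $(a,h)$, store $D(x_a-x_h)$. If this is positive, also store an alias table over the blocks, weighting each block by its contribution to $D(x_a-x_h)$.

We can now sample a coordinate $j$ with probability proportional to $|(x_a-x_h)_j|^p$ in time $O(B)$: choose a block from the table, then scan that block of the input.

The index has $O(nL\log n\cdot d/B)=O(nd/s)$ words, and is built in time $O(ndL\log n)$.

**Pivots.** Assume the state is good. We apply Lemma 5 with
$$D_i=D(q-x_i),\qquad\eta=\min(p,1)\,\varepsilon/10 .$$
To make $c$ the pivot, compute $D_c$. If it is positive, build an alias table for the weights $|(q-x_c)_j|^p$. Thus $t_0=O(d)$.

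**Estimates.** Given $i$, look up the hub for $(c,i)$. With $v^1,v^2,v^3,v$ as in Section 3, define
$$w_j=\sum_{k=1}^3|v^k_j|^p,\qquad W=\sum_jw_j=\sum_{k=1}^3D(v^k).$$
We know $W$, and any single $v_j$ or $w_j$ can be computed in constant time. If $W=0$, return $0$.

Otherwise choose $k$ with probability $D(v^k)/W$, and then choose a coordinate $J$ with probability proportional to $|v^k_J|^p$. Then $\Pr[J=j]=w_j/W$. Put
$$Y=W\,|v_J|^p/w_J .$$
Since $|v_j|^p\le3^{\bar p}w_j$ for every $j$, we have $\mathbb EY=D_i$ and $0\le Y\le3^{\bar p}W$. By (3),
$$W\le\Big(\sum_k\rho(v^k)\Big)^{\bar p}\le(4K)^{\bar p}(D_c+D_i).$$
Therefore
$$\operatorname{Var}Y\le3^{\bar p}WD_i\le(12K)^{\bar p}(D_c+D_i)^2 .$$
A median of means of $O((12K)^{\bar p}\eta^{-2}L)$ samples achieves (1). Including the hub lookup,
$$t_1=O\big(L\log n+B\,\varepsilon^{-2}L\log^{\bar p}n\big)=O\big(s\,\varepsilon^{-2}L^2\log^{\bar p+1}n\big).$$

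**Output.** Lemma 5 estimates every $D_i$ within a factor $1\pm\min(p,1)\varepsilon/2$, in the stated time. Return the $p$-th roots. For $p\ge1$, taking the root does not increase the relative error. For $p<1$, use
$$(1+p\varepsilon/2)^{1/p}\le e^{\varepsilon/2}\le1+\varepsilon,\qquad(1-p\varepsilon/2)^{1/p}\ge1-\varepsilon/2.\qquad∎$$

### Proof of Corollary 2

We use the logarithmic method [BS80]. Keep the points in groups whose sizes are distinct powers of two. Each group with at least two points has its own structure from Theorem 1, with $s=1$ and failure parameter $\delta/U^2$.

An insertion adds a singleton and merges groups as in a binary counter. A deletion marks its point. When marked points outnumber live points, discard them and regroup the rest. Between regroupings, a point takes part in $O(\log U)$ builds. Charge this work to its insertion or, if it survived a regrouping, to the deletions that caused that regrouping. This gives amortized time $\tilde O(d)$.

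There are at most $U(1+\log_2U)\le U^2$ builds. Each draws fresh coins *after* its point set is fixed. So with probability at least $1-\delta$, all builds are good, however the updates are chosen. A query splits $S$ among at most $1+\log_2U$ groups, and a union bound finishes the proof. ∎

## 5. A smaller index for $p\le2$: proof of Theorem 3

If $d\le\varepsilon^{-2}L$, compute distances exactly. Otherwise we use the following theorem of Indyk [Ind06].

> Fix $0<p\le2$. Let $\Pi$ have $O(\theta^{-2}\log(2/\gamma))$ rows of independent standard $p$-stable entries. For each fixed $a$, the median absolute entry of $\Pi a$, divided by a constant depending only on $p$, lies in $(1\pm\theta)\|a\|_p$ with probability at least $1-\gamma$.

Keep $D$, $D_i$, $\eta$ and the pivot operation from Section 4. Take $\theta$ to be a small constant multiple of $\eta$, and $\gamma=\delta/n^2$. Store the vectors $\Pi x_i$ and discard $\Pi$. This meets the space and preprocessing bounds.

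With probability at least $1-\delta$, the stored vectors give $D(x_a-x_b)$ within a factor $1\pm\eta/4$ for all $a,b$, in time $O(\varepsilon^{-2}L)$ per pair. Call such a state good.

Given the pivot $c$ and an index $i$, put $a=x_c-x_i$ and $y=q-x_c$. Since $p\le2$, we have $D(a)\le2(D_c+D_i)$. So the sketches give $D(a)$ with error at most $\frac\eta2(D_c+D_i)$. It remains to estimate
$$D_i-D(a)=\sum_{j:\,y_j\ne0}\Delta_j,\qquad\Delta_j=|a_j+y_j|^p-|a_j|^p .$$
This is zero if $y=0$. Otherwise sample $J$ with probability $|y_J|^p/D_c$, and put $Y=D_c\,\Delta_J/|y_J|^p$. Then $\mathbb EY=D_i-D(a)$.

The function $t^{p/2}$ is subadditive. Factoring $\Delta_j$ as a difference of squares therefore gives
$$|\Delta_j|\le|y_j|^{p/2}\big(|a_j+y_j|^{p/2}+|a_j|^{p/2}\big).$$
Hence
$$\mathbb EY^2=D_c\sum_{j:\,y_j\neq0}\frac{\Delta_j^2}{|y_j|^p}\le2D_c\big(D_i+D(a)\big)\le6(D_c+D_i)^2 .$$
A median of means of $O(\eta^{-2}L)$ samples has error at most $\frac\eta2(D_c+D_i)$ with probability at least $1-\delta/(2n)$. Adding the two estimates gives (1), with $t_0=O(d)$ and $t_1=O(\varepsilon^{-2}L)$. Apply Lemma 5 and take $p$-th roots as before. ∎

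## 6. Symmetric norms

We use the following notation.

* $v^*$ is the nonincreasing rearrangement of $|v|$, and $T_k(v)=v_1^*+\dots+v_k^*$. Each $T_k$ is a norm.
* $\mathbf 1_k$ is the vector of $k$ ones, and $\phi(k)=N(\mathbf 1_k)$.
* $\nu_v(t)=|\{j:|v_j|>t\}|$ for $t\ge0$.

Ky Fan's dominance principle [Bha97, Chapter IV] states that if $T_k(y)\le T_k(v)$ for all $k$, then $N(y)\le N(v)$. In particular $N$ is monotone in the absolute values of the coordinates. Taking $y=(T_k(v)/k)\mathbf 1_k$ gives
$$\phi(k)\,T_k(v)/k\le N(v).\tag{4}$$
Moreover, for $\alpha,\beta\ge1$,
$$\nu_y\le\alpha\nu_v+\beta\nu_u\ \text{ pointwise}\quad\Longrightarrow\quad N(y)\le\alpha N(v)+\beta N(u).\tag{5}$$
Indeed, the hypothesis gives
$$T_k(y)=\int_0^\infty\min(k,\nu_y(t))\,dt\le\alpha T_k(v)+\beta T_k(u)=T_k(\alpha v^*+\beta u^*),$$
and (5) follows from dominance and the triangle inequality.

### 6.1 A weighting for every symmetric norm

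**Lemma 9.** Let $I=\lceil\log_2d\rceil$. Every symmetric norm has a $16(I+1)$-weighting. Given $I+1$ values of $\phi$, it can be computed in time $O(d\log2d)$.

*Proof.* For $0\le i\le I$, put $k_i=\min(2^i,d)$ and $t_i(v)=T_{k_i}(v)/k_i$. Put $t_{I+1}=0$. Then $t_0(v)\ge t_1(v)\ge\dots\ge t_{I+1}(v)$. Define
$$F_i(v)_j=\frac{\phi(k_i)}{k_i}\operatorname{sgn}(v_j)\,\big(|v_j|-t_{i+1}(v)\big)_+,\qquad F=2\sum_{i=0}^IF_i .$$
Condition (W1) is immediate.

For (W2), abbreviate $t_i=t_i(v)$. Summing over the $k_i$ largest coordinates gives
$$\|F_i(v)\|_1\ge\phi(k_i)(t_i-t_{i+1}).$$
Given $j\in[d]$, let $i_0$ be the largest index with $k_{i_0}\le j$. Then $v_j^*\le t_{i_0}$, and $j\le\min(2k_i,d)$ for all $i\ge i_0$. Hence, coordinatewise,
$$v^*\le\sum_i(t_i-t_{i+1})\,\mathbf 1_{\min(2k_i,d)} .$$
Since $\phi(\min(2k_i,d))\le2\phi(k_i)$, we obtain $N(v)\le2\sum_i\|F_i(v)\|_1$. The vectors $F_i(v)$ have no conflicting signs, so the right side equals $\|F(v)\|_1$.

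For (W3), note that $F_i(v)$ has at most $2k_i$ nonzero entries. For $i<I$ this holds because $t_{i+1}(v)\ge v^*_{k_{i+1}}$, and for $i=I$ because $k_I=d$. So $F_i(u)-F_i(v)$ is supported on at most $4k_i$ coordinates.

The function $(a,t)\mapsto\operatorname{sgn}(a)(|a|-t)_+$, for $t\ge0$, is 1-Lipschitz in each argument. Also
$$|t_{i+1}(u)-t_{i+1}(v)|\le t_{i+1}(u-v)\le t_i(u-v).$$
Summing over the support and using (4),
$$\|F_i(u)-F_i(v)\|_1\le\frac{\phi(k_i)}{k_i}\big(4T_{k_i}(u-v)+4k_i\,t_i(u-v)\big)\le8N(u-v).$$
Summing over $i$ gives (W3). ∎

### 6.2 Proof of Theorem 4

Apply Lemma 7 with $\rho=N$ and the weighting of Lemma 9, so that $K=O(\log n\log2d)$. For each edge $(a,h)$, store a permutation sorting $|x_a-x_h|$ into nonincreasing order, together with its inverse. Also store an alias table for the distribution $r\mapsto1/(rH)$ on $[d]$, where $H=\sum_{r\le d}1/r$. All of this takes time and space $\tilde O(nd)$.

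Assume the state is good. We apply Lemma 5 with $D_i=N(q-x_i)$ and
$$\eta=\varepsilon/10,\qquad\theta=\eta/2,\qquad A=4K/\eta,\qquad m=\kappa_N(A).$$
To make $c$ the pivot, sort $|q-x_c|$ and evaluate its norm. Thus $t_0=\tilde O(d)$. We now construct an estimate satisfying (1).

**Sampling.** Take $v^1,v^2,v^3,v$ as in Section 3. Let $r_k(j)$ be the rank of coordinate $j$ in the stored order of $|v^k|$. Put
$$r(j)=\min_kr_k(j),\qquad g=(v^1)^*+(v^2)^*+(v^3)^* .$$
The vector $g$ is nonincreasing, and $|v_j|\le g_{r(j)}$. By (3), $N(g)\le2K(D_c+D_i)$.

Choose $k\in\{1,2,3\}$ uniformly, choose a rank $r$ with probability $1/(rH)$, and take the coordinate of that rank in $v^k$. Coordinate $j$ is chosen with probability
$$\pi_j=\frac1{3H}\sum_{k=1}^3\frac1{r_k(j)}\ge\frac1{3H\,r(j)},$$
which can be computed in constant time. Draw $M=\lceil30Hm\theta^{-1}\ln(12nd/\delta)\rceil$ independent samples $J_1,\dots,J_M$, and set
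$$\hat\nu(t)=\frac1M\sum_{e=1}^M\frac{\mathbb 1[\,|v_{J_e}|>t\,]}{\pi_{J_e}} .$$

**Concentration.** Fix $t\ge0$. Each summand has mean $\nu_v(t)$. If $|v_j|>t$, then $g_{r(j)}>t$, so $r(j)\le\nu_g(t)$. Hence each summand lies in $[0,b]$, where $b=3H\nu_g(t)$. If $b=0$, the estimate is exact. Otherwise put
$$\lambda=\tfrac12\max\big(\theta\nu_v(t),\ \nu_g(t)/m\big).$$
Bernstein's inequality gives
$$\Pr\big[|\hat\nu(t)-\nu_v(t)|>\lambda\big]\le2\exp\Big(-\frac{M\lambda^2}{2b\nu_v(t)+2b\lambda/3}\Big)\le2\exp\Big(-\frac{M\theta\lambda}{5b}\Big)\le2\exp\Big(-\frac{M\theta}{30Hm}\Big).$$
The functions $\nu_v$, $\nu_g$ and $\hat\nu$ are constant on the same $2d+1$ or fewer fixed intervals. By a union bound, with probability at least $1-\delta/(2n)$,
$$|\hat\nu(t)-\nu_v(t)|\le\tfrac12\max\big(\theta\nu_v(t),\ \nu_g(t)/m\big)\qquad\text{for all }t\ge0.\tag{6}$$

**The estimate.** The function $\min(d,\lfloor\hat\nu(t)+\frac12\rfloor)$ is nonincreasing, right-continuous, integer-valued and eventually zero. It therefore equals $\nu_y$ for a nonnegative vector $y\in\mathbb R^d$ with at most $M$ distinct nonzero values. Return $\hat D=N(y)$. This takes time $t_1=\tilde O(M)=\tilde O(m/\varepsilon)$.

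**Its accuracy.** Assume (6). The number $\nu_y(t)$ is a nearest element of $\{0,\dots,d\}$ to $\hat\nu(t)$, so $|\nu_y-\nu_v|\le2|\hat\nu-\nu_v|$. The left side is an integer, and therefore
$$|\nu_y-\nu_v|\le\theta\nu_v+\lfloor\nu_g/m\rfloor .$$
Let $u=(g_m,g_{2m},\dots,g_{m\lfloor d/m\rfloor})$. Then $\nu_u=\lfloor\nu_g/m\rfloor$ and $(u^{\oplus m})^*\le g$. By the definition of $m$, it follows that $N(u)\le N(g)/A$.

We now have
$$\nu_y\le(1+\theta)\nu_v+\nu_u\qquad\text{and}\qquad\nu_v\le(\nu_y+\nu_u)/(1-\theta).$$
Applying (5) to both inequalities gives
$$|N(y)-N(v)|\le\theta N(v)+N(u)\le\theta D_i+\frac{2K}{A}(D_c+D_i)\le\eta(D_c+D_i).$$
This is (1), and Lemma 5 completes the proof. ∎

### 6.3 Comparison with the previous parameter

For $k\le d$, take the ratio of the maximum of $N$ to its median on the Euclidean unit sphere of $\mathbb R^k$. The largest of these ratios is $\operatorname{mmc}(N)$. We claim that for $A\ge1$,
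$$\kappa_N(A)=O\big(A^2\operatorname{mmc}(N)^2\log^3(2d)\big).$$

Let $km\le d$. On the unit sphere of $\mathbb R^{km}$, the maximum of $N$ is at least $\phi(k)/\sqrt k$. The median is $O\big(\phi(km)\sqrt{\log(2d)/(km)}\big)$, because $N(x)\le\phi(km)\|x\|_\infty$. Hence
$$\phi(km)\ge\Omega\Big(\frac{\sqrt m}{\operatorname{mmc}(N)\sqrt{\log2d}}\Big)\,\phi(k).$$
For $u\in\mathbb R^{\lfloor d/m\rfloor}$, splitting $u^*$ into dyadic blocks gives $N(u)\le(1+\log_2d)\max_k\phi(k)u_k^*$. On the other hand, $N(u^{\oplus m})\ge\max_k\phi(km)u_k^*$. These three inequalities prove the claim.

The gap between the two parameters can be polynomial. For $\ell_p$ with $p>2$ we have $\operatorname{mmc}^2=\Theta(d^{1-2/p})$, whereas $\kappa(A)\le\lceil A^p\rceil$.

## 7. A conditional lower bound

The Online Matrix–Vector (OMv) conjecture [HKNS15] concerns the word RAM. It asserts that, even after polynomial preprocessing of a Boolean $d\times d$ matrix, its Boolean products with online vectors cannot be computed in time $d^{2-\Omega(1)}$ each.

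**Proposition 10.** Let $A\ge2$ and $b=\lceil\log_2A\rceil$, and let $m$ be a positive integer with $m^b<\kappa_N(A)$. Then multiplying a fixed Boolean $n\times m$ matrix by a Boolean vector reduces to one distance query for $N$ with $\varepsilon=1/6$. The $n$ data points and the query have integer coordinates of size $O(d)$. The reduction uses one vector and one threshold that depend only on $N$, $A$ and $m$.

*Proof.* By the definition of $\kappa_N$, some $u_0\in\mathbb R^{\lfloor d/m^b\rfloor}$ satisfies $N(u_0^{\oplus m^b})<2^bN(u_0)$. So one of the vectors $u=u_0^{\oplus m^i}$, with $0\le i<b$, satisfies $N(u^{\oplus m})\le2N(u)$.

Take absolute values, scale so that $\|u\|_\infty=100d$, and round the entries down to integers. Rounding lowers $N(u)$ by at most $d\,\phi(1)\le N(u)/100$, and does not increase $N(u^{\oplus m})$. Afterwards $N(u^{\oplus m})\le2.1N(u)$. Writing $a\otimes u=(a_1u,\dots,a_mu)$, monotonicity gives
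$$\|a\|_\infty N(u)\le N(a\otimes u)\le2.1\,\|a\|_\infty N(u).$$

Map row $R_i$ of the matrix to $x_i=2R_i\otimes u$. Map a Boolean vector $y$ to $q=(\mathbf 1_m-2y)\otimes u$. The number $\|2R_i+2y-\mathbf 1_m\|_\infty$ equals $3$ if $R_i$ and $y$ share a one, and equals $1$ otherwise. So the distance is at least $3N(u)$ in the first case and at most $2.1N(u)$ in the second. Since $2.1\cdot\frac76<3\cdot\frac56$, the estimate distinguishes the two cases. ∎

Now take $n=d$. For $\ell_\infty$ we may use $u=(1)$ and $m=d$. Under OMv, polynomial preprocessing then cannot give query time $d^{2-\Omega(1)}$ on the word RAM, so the restriction to finite $p$ is necessary.

More generally, suppose a family of symmetric norms has $\kappa_N(A)\ge d^{\Omega(1)}$ for some constant $A$. Then we may take $m=d^{\Omega(1)}$ and split a $d\times d$ matrix into $\lceil d/m\rceil$ groups of columns. Polynomial preprocessing with query time $d^{1+o(1)}$ would then violate the non-uniform form of OMv, with $u$ and the threshold supplied as advice.

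## 8. What remains open

For constant $\varepsilon$, the query time in Theorem 1 matches the time needed to read the query and write the answer, up to logarithmic factors. We do not show that the factor $\varepsilon^{-2}$ per distance is necessary. The power of $\log n$ grows with $p$ and may be improvable. Our query algorithms are randomized, and we do not know whether a deterministic one can achieve comparable bounds.

## References

* [APSZ26] A. Andoni, M. Paez, K. Singal, T. Zhang. Fast geometric spanners via approximate nearest neighbor search. arXiv:2609.26934.
* [Bar96] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
* [BBM+24] Y. Bao, A. Baweja, N. Menand, E. Waingarten, N. White, T. Zhang. Average-distortion sketching. arXiv:2411.05156.
* [Bha97] R. Bhatia. *Matrix Analysis*. Springer, 1997.
* [BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. JCSS, 2004.
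* [BS80] J. Bentley, J. Saxe. Decomposable searching problems I: static-to-dynamic transformation. J. Algorithms, 1980.
* [CHW12] K. Clarkson, E. Hazan, D. Woodruff. Sublinear optimization for machine learning. JACM, 2012.
* [CN20] Y. Cherapanamjeri, J. Nelson. On adaptive distance estimation. NeurIPS 2020. arXiv:2010.11252.
* [CN22] Y. Cherapanamjeri, J. Nelson. Uniform approximations for randomized Hadamard transforms with applications. STOC 2022. arXiv:2203.01599.
* [CSW+23] Y. Cherapanamjeri, S. Silwal, D. Woodruff, F. Zhang, Q. Zhang, S. Zhou. Robust algorithms on adaptive inputs from bounded adversaries. ICLR 2023. arXiv:2304.07413.
* [DSWZ22] Y. Deng, Z. Song, O. Weinstein, R. Zhang. Fast distance oracles for any symmetric norm. NeurIPS 2022. arXiv:2205.14816.
* [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
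* [HNS+25] M. Herold, D. Nanongkai, J. Spoerhase, N. Varma, Z. Wu. Sublinear data structures for nearest neighbor in ultra high dimensions. arXiv:2503.03079.
* [Ind06] P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. JACM, 2006.
* [IW18] P. Indyk, T. Wagner. Approximate nearest neighbors in limited space. COLT 2018. arXiv:1807.00112.
* [KNT21] D. Kush, A. Nikolov, H. Tang. Near neighbor search via efficient average distortion embeddings. SoCG 2021. arXiv:2105.04712.
* [KPP26] R. Krauthgamer, A. Petruschka, N. Petruschka. Fast metric decompositions in high dimension. ESA 2026. arXiv:2608.22488.
* [KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. JACM, 2002.
* [MJ18] R. Moulton, Y. Jiang. Maximally consistent sampling and the Jaccard index of probability distributions. ICDM 2018.
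* [NN19] S. Narayanan, J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
* [TZ05] M. Thorup, U. Zwick. Approximate distance oracles. JACM, 2005.
* [Vos91] M. Vose. A linear algorithm for generating random numbers with a given distribution. IEEE Trans. Software Engineering, 1991.
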